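# A second-moment proof for the tournament game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemens, Gebauer and Liebenau proved that in the tournament game on $K_n$, Maker can build any prescribed tournament on $2\log n-2\log\log n-12$ vertices. Their proof uses Beck's Advanced Weak Win Criterion and a count of overlapping quadruples of cliques. We give a short, self-contained proof that needs neither. Its key step is the inequality $z-\lambda z^2\le 1/(4\lambda)$, and it counts only pairs of cliques. It also improves the additive constant and recovers the lower bound in Beck's exact solution of the clique game.

## 1. Introduction

Logarithms are to base 2, and we write
$$L=2\log n-2\log\log n .$$

In the *Maker–Breaker game* $(X,\mathcal F)$, the board $X$ is a nonempty finite set and $\mathcal F\subseteq 2^X$ is the family of winning sets. Maker and Breaker alternately claim one free element of $X$, with Maker moving first. Maker wins if she claims every element of some winning set.

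In the *tournament game*, Breaker first names a tournament $T$ on $k$ vertices. The players then alternately claim and orient edges of $K_n$, and Maker wins if her digraph contains a copy of $T$. Let $k_t(n)$ be the largest $k$ for which Maker has a winning strategy. Let $k_{cl}(n)$ be the largest $k$ for which she can build an undirected $K_k$. Clearly $k_t\le k_{cl}$.

### Previous results

Beck [1, Theorem 6.4] proved that
$$k_{cl}(n)=\lfloor L+2\log e-3+o(1)\rfloor . \tag{1}$$
He also showed that $k_t\ge(\frac12-o(1))\log n$, which Gebauer [4] improved to $(1-o(1))\log n$. The main theorem of Clemens, Gebauer and Liebenau [2, Theorem 1.2] is that, for sufficiently large $n$,
$$k_t(n)\ge L-12. \tag{2}$$

To my knowledge, (2) is the best previous bound and the proof in [2] is its only previous proof. That proof rests on Beck's Advanced Weak Win Criterion [1], which it quotes without proof. Put $\mu=\sum_{A\in\mathcal F}2^{-|A|}$. Let $W_p$ be the sum of $2^{-|C|}$ over all sets $C$ that are unions of $p$ distinct winning sets with at least two common elements. The criterion says that Maker wins if, for some integer $p\ge2$,
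$$\mu/|X|>p+4p\,W_p^{1/p}. \tag{3}$$
In [2] this condition is verified for $p=4$, by classifying quadruples of cliques according to three overlap parameters.

### What is new

We replace (3) by a criterion that involves only pairs of winning sets, and we prove it from scratch.

**Theorem 1.** *For a Maker–Breaker game $(X,\mathcal F)$, put*
$$\mu=\sum_{A\in\mathcal F}2^{-|A|},\qquad \Lambda=\sum_{A,B\in\mathcal F}\binom{|A\cap B|}{2}\,2^{-|A\cup B|},$$
*where the second sum is over ordered pairs, including those with $A=B$. If $|X|\Lambda<8\mu^2$, then Maker has a winning strategy.*

For the tournament game, checking this condition is the usual second-moment calculation for cliques in a random graph. It gives the following.

**Theorem 2.** *For every fixed $0<\varepsilon\le1$ and all sufficiently large $n$,*
$$k_t(n)\ge\lfloor L-3-\varepsilon\rfloor .$$

Taking $\varepsilon=1$ gives $k_t>L-5$, which implies (2). Taking $\varepsilon=0.1$, and using (1) and $2\log e<2.9$, gives $k_{cl}-3\le k_t\le k_{cl}$ for large $n$.

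Sections 2 and 3 contain the whole proof and use no outside results. They do use three known ideas:

- Playing greedily with respect to a conditional expectation goes back to Erdős and Selfridge [3].
- Subtracting a penalty for overlapping winning sets is the idea behind Beck's self-improving potentials [1].
- Assigning one vertex class to each vertex of $T$ comes from [4] and [2].

The new ingredient is a quadratic penalty for each pair of board elements. When Maker claims $x$ and Breaker answers $y$, the penalty for the pair $\{x,y\}$ disappears. This pays for Maker's loss in that round, up to a fixed amount that does not depend on the position.

## 2. Proof of Theorem 1

The hypothesis implies $\mu>0$. Put $\lambda=|X|/(16\mu)$.

For $S\subseteq X$, let $Y(S)$ be the number of winning sets contained in $S$. For a two-element set $P\subseteq X$, let $Y_P(S)$ be the number of winning sets $A$ with $P\subseteq A\subseteq S$. Define
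$$f(S)=Y(S)-\lambda\sum_{P\in\binom X2}Y_P(S)^2 .$$
If $f(S)>0$, then $S$ contains a winning set.

Let $I_C(S)$ be $1$ if $C\subseteq S$ and $0$ otherwise. Then
$$Y=\sum_{A\in\mathcal F}I_A,\qquad Y_P^2=\sum_{\substack{A,B\in\mathcal F\\ P\subseteq A\cap B}}I_{A\cup B}. \tag{4}$$
Hence the average of $f$ over all subsets of $X$ is $\mu-\lambda\Lambda$. By hypothesis, this exceeds $\mu/2$.

**Step 1: second differences of $f$.** Fix distinct $x,y\in X$ and a set $S\subseteq X\setminus\{x,y\}$. For a function $g$ on $2^X$, write
$$Dg=g(S\cup\{x,y\})-g(S\cup\{x\})-g(S\cup\{y\})+g(S).$$
Note that $DI_C=1$ if $\{x,y\}\subseteq C\subseteq S\cup\{x,y\}$, and $DI_C=0$ otherwise. Put $z=Y_{\{x,y\}}(S\cup\{x,y\})$. Then (4) gives
$$DY=z,\qquad D\big(Y_{\{x,y\}}^2\big)=z^2,\qquad D\big(Y_P^2\big)\ge0\ \text{ for every }P.$$
Therefore
$$Df\le z-\lambda z^2\le\frac1{4\lambda}. \tag{5}$$

**Step 2: greedy play.** Consider a position in which Maker owns $M$ and the set of free elements is $U$. Its *value* is the average of $f(M\cup R)$ over all $R\subseteq U$. The initial value exceeds $\mu/2$. Maker's strategy is always to claim an element that maximizes the value of the resulting position.

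Suppose that from this position Maker claims $x$ and Breaker answers $y$. Let $S$ be the union of $M$ and a uniformly random subset of $U\setminus\{x,y\}$, and put
$$v_0=\mathbb E f(S),\quad v_x=\mathbb E f(S\cup\{x\}),\quad v_y=\mathbb E f(S\cup\{y\}),\quad v_{xy}=\mathbb E f(S\cup\{x,y\}).$$
The value before the round is $v=(v_0+v_x+v_y+v_{xy})/4$, and the value after it is $v_x$.

Maker's move produced the value $(v_x+v_{xy})/2$, whereas claiming $y$ would have produced $(v_y+v_{xy})/2$. Thus $v_y\le v_x$. Averaging (5) over $S$ gives $v_0+v_{xy}\le v_x+v_y+1/(4\lambda)$. Consequently,
$$v\le\frac{v_x+v_y}{2}+\frac1{16\lambda}\le v_x+\frac{\mu}{|X|}.$$

So each round lowers the value by at most $\mu/|X|$, and after $\lfloor |X|/2\rfloor$ rounds the value is still positive. At that point $f$ is positive on some subset of $M\cup U$, so $M\cup U$ contains a winning set. Since $|U|\le1$ and it is Maker's turn, she finishes with all of $M\cup U$ and wins. $\square$

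## 3. Proof of Theorem 2

Let $k=\lfloor L-3-\varepsilon\rfloor$ and $N=\lfloor n/k\rfloor$. For large $n$ we have $k\le2\log n-1$, and hence
$$N\ge\frac{n}{2\log n}=2^{(L-2)/2}\ge 2^{(k+1+\varepsilon)/2}. \tag{6}$$

**Removing the orientations.** Let $T$ have vertex set $\{1,\dots,k\}$, and choose disjoint sets $V_1,\dots,V_k$ of $N$ vertices of $K_n$. Let $X$ be the set of edges joining different classes. Let $\mathcal F$ consist of the edge sets of the $N^k$ cliques that have one vertex in each class.

Whenever Maker claims an edge between $V_a$ and $V_b$, she orients it as $ab$ is oriented in $T$. It then suffices for her to win $(X,\mathcal F)$. If Breaker plays outside $X$, or takes an edge she already regards as his, she regards an arbitrary free element of $X$ as his move.

**Checking the criterion.** We have $|X|\le k^2N^2$ and $\mu=N^k2^{-\binom k2}$. Among the $N^{2k}$ ordered pairs of winning cliques, the proportion that share exactly $j$ vertices is at most $\binom kjN^{-j}$. Such a pair shares $\binom j2$ edges. It therefore contributes nothing to $\Lambda$ if $j\le2$, and at most $\frac12k^4\,2^{\binom j2-2\binom k2}$ otherwise. Using $\binom j2-1=(j-2)(j+1)/2$ and (6), we obtain
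$$\frac{|X|\Lambda}{\mu^2}\le k^6\sum_{j=3}^k\binom kjN^{2-j}\,2^{\binom j2-1}\le k^6\sum_{j=3}^k\binom kj\,2^{-(j-2)(k-j+\varepsilon)/2}. \tag{7}$$

Fix $j$, and let $m$ be the smaller of the numbers $j-2$ and $k-j+\varepsilon$. Then $m\ge\varepsilon$, and the larger of the two numbers is at least $(k-2)/2$. Also $\binom kj\le k^{\min(j,k-j)}\le k^{m+2}$. So the $j$th term of the last sum is at most $k^2\big(k\,2^{-(k-2)/4}\big)^m$.

For large $k$ the expression in parentheses is less than $1$, so
$$\frac{|X|\Lambda}{\mu^2}\le k^9\big(k\,2^{-(k-2)/4}\big)^{\varepsilon}\longrightarrow0\qquad(n\to\infty).$$
By Theorem 1, Maker wins for all sufficiently large $n$. $\square$

## 4. Remarks

Nothing in this section is needed for the proofs above.

**Why pairs suffice.** With $p=2$, Beck's condition (3) requires $|X|^2W_2<\mu^2/64$. Theorem 1 has only the first power of $|X|$. In the game of Section 3, the pairs of cliques meeting in a triangle already make $W_2/\mu^2$ at least of order $N^{-3}$, while $|X|\ge N^2$. So (3) fails for $p=2$, and one is forced to count larger clusters. Saving one factor of $|X|$ removes this obstacle.

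**The constant 8 is best possible.** Let $\mathcal F$ be a partition of $X$ into $r$ pairs. Then $|X|=2r$ and $\mu=\Lambda=r/4$, so $|X|\Lambda=8\mu^2$. Breaker wins by always taking the partner of Maker's last element.

**The clique game.** The same calculation gives the lower bound in Beck's formula (1).

**Corollary 3** (Beck [1]). *For every fixed $0<\varepsilon\le 1$ and all sufficiently large $n$,*
$$k_{cl}(n)\ge\lfloor L+2\log e-3-2\varepsilon\rfloor .$$

*Proof.* Let $k$ be the right-hand side, let $X=E(K_n)$, and let $\mathcal F$ consist of the edge sets of all $k$-cliques. Put $N=\binom nk^{1/k}$, so that again $|\mathcal F|=N^k$. We have $n/k\le N\le en/k$, and Stirling's formula gives $N=(1+o(1))\,en/(2\log n)$. Thus $|X|\le k^2N^2$, and $N\ge2^{(k+1+\varepsilon)/2}$ for large $n$.

The proportion of $k$-sets that contain $j$ given vertices is at most $(k/n)^j\le e^jN^{-j}$. It is also at most $n^{k-j}/N^k\le k^{k-j}N^{-j}$. Hence (7) holds with an extra factor $k^{\min(j,k-j)}\le k^{m+2}$ in the $j$th term, where $m$ is as in Section 3. It follows as before that
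$$\frac{|X|\Lambda}{\mu^2}\le k^{11}\big(k^2\,2^{-(k-2)/4}\big)^{\varepsilon}\longrightarrow0,$$
and Theorem 1 applies. $\square$
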